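# Determinacy of strong and rational moment problems in terms of the Hamburger problems at the poles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strong moment problem contains two ordinary moment problems, one for the positive and one for the negative moments. More generally, a rational moment problem with finitely many real poles contains a Hamburger problem for each pole. We determine exactly how its determinacy is related to these local problems. The index of determinacy, extended to negative values and to $L^p$, is shown to be additive over the poles. Consequently the problem is determinate if and only if one of the local problems is determinate, except for a class of discrete measures, which is described completely. We also obtain a criterion in terms of Hankel determinants, the growth of the reproducing kernel at each pole up to a constant factor, and a determinacy criterion for the strong Stieltjes problem. Explicit exceptional measures are given on a $q$-lattice.

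*Keywords:* strong moment problem, rational moment problem, orthogonal Laurent polynomials, index of determinacy, weighted approximation, Hankel determinants, T-fractions.

*Mathematics Subject Classification:* 44A60, 42C05, 41A20, 30E05.

## 1. Introduction and motivation

The strong moment problem asks for the positive measures $\mu$ on $\mathbb R\setminus\{0\}$ with prescribed moments
$$
s_n=\int x^n\,d\mu(x),\qquad n\in\mathbb Z. \tag{1.1}
$$
For measures on $(0,\infty)$ this is the strong Stieltjes problem of Jones, Thron and Waadeland [15]. For measures on the whole line it is the strong Hamburger problem of Jones, Njåstad and Thron [14]. It is the moment problem belonging to orthogonal Laurent polynomials and two-point Padé approximants.

The problem is called determinate if it has only one solution. In the Stieltjes case this is equivalent to the convergence of a positive T-fraction, cf. [15]. In the Hamburger case it is equivalent to the limit point case for a sequence of nested discs, cf. Njåstad and Thron [18]. Both criteria involve the recurrence for the orthogonal Laurent polynomials, whose coefficients mix the moments of both signs and are seldom known.

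Much more is known for the ordinary problem, where $n\ge0$ in (1.1). By a theorem of M. Riesz its determinacy is a question of polynomial approximation, cf. Akhiezer [1] and Berg [3], and for this question there are necessary and sufficient conditions on the measure itself, see e.g. Poltoratski [20]. Berg and Durán [4] refined determinacy to the index
$$
\sup\{k\ge 0:\ (1+x^2)^k\,d\mu(x)\text{ is determinate}\}. \tag{1.2}
$$

The sequence (1.1) contains the two ordinary moment sequences $(s_n)_{n\ge0}$ and $(s_{-n})_{n\ge0}$. If one of them is determinate, then so is the strong problem. Hence every test for determinacy carries over to the strong problem. For indeterminacy there is no such argument, and tests have been considered one at a time. Aldén [2] extended Krein's logarithmic integral test, and pointed out that for a condition of Berg the corresponding extension is not known. The general problem behind this is the following.

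*If both ordinary problems are indeterminate, is the strong problem indeterminate? If not, what are the exceptions?*

We solve this problem for the strong Hamburger and Stieltjes problems. We also solve it for the rational Hamburger problem with any finite set of real poles, for which we refer to Njåstad [17] and to the book [9]. To our knowledge no such reduction to ordinary moment problems has been given before.

In §2 we extend the index (1.2) to negative values, to $L^p$ and to rational functions. The main result, theorem 3.2, states that the index of a measure is the sum of the indices of its pieces near the poles. This gives the exact codimension of the closure of the rational functions in $L^p(\mu)$.

The problem above is answered in §4. The answer to the first question is yes whenever the support of $\mu$ has an accumulation point other than a pole. The exceptions are obtained by placing an N-extremal measure at each pole and removing sufficiently many, but finitely many, atoms.

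In §5 we decide determinacy from the moments, by means of a limit of quotients of Hankel determinants. We also consider the growth at the poles in the indeterminate case. Bultheel, González-Vera, Hendriksen and Njåstad [10] obtained upper bounds of Riesz type for the Nevanlinna functions of a rational problem, and in [11] the four functions are shown to have the same growth. We identify the growth at each pole with that of an ordinary Hamburger problem.

The strong Stieltjes problem is treated in §6, and §7 contains explicit examples. For instance, for $0<q<1$ the measure
$$
\sum_{k\in\mathbb Z}q^{k(k+1)}\,\delta_{q^{-k}} \tag{1.3}
$$
is determined by its moments (1.1), although both ordinary problems are indeterminate, even in the sense of Stieltjes.

We now fix the notation. Let $E\subset\mathbb R\cup\{\infty\}$ be a set of $N<\infty$ points, the poles. We assume $\infty\in E$, which on the projective line can be arranged by a real Möbius transformation. Put $\Omega=\mathbb C\setminus E$ and
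$$
t_\infty(x)=x,\qquad t_a(x)=\frac1{x-a}\quad(a\in E,\ a\neq\infty).
$$
Let $\mathcal R$ be the algebra of complex rational functions with all poles in $E$, and let $\mathcal P$ be the algebra of polynomials. By $\mathcal M(E)$ we denote the set of positive Borel measures on $\mathbb R\setminus E$ for which all $f\in\mathcal R$ are integrable.

A *solution* of the moment problem of $\mu\in\mathcal M(E)$ is a measure $\nu\in\mathcal M(E)$ with $\int f\,d\nu=\int f\,d\mu$ for all $f\in\mathcal R$. The measure $\mu$ is *determinate* if it is the only solution. It is *N-extremal* if it is indeterminate and $\mathcal R$ is dense in $L^2(\mu)$. The case $E=\{\infty\}$ is the Hamburger problem, and $E=\{0,\infty\}$ is the strong Hamburger problem.

The image of $\mu$ under $t_a$ is denoted by $\mu^{(a)}$. Its Hamburger problem, with moments $\int t_a^n\,d\mu$, $n\ge0$, is the *local problem at $a$*. Measures in the variable $t$, such as $\mu^{(a)}$, are always regarded as elements of $\mathcal M(\{\infty\})$.

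## 2. Point evaluations and the index of a measure

In this section we define the index and relate it to point evaluations. For polynomials the arguments are classical and go back to M. Riesz and Mergelyan, cf. [3]. We give the proofs, since we need them for $\mathcal R$.

Fix $1\le p<\infty$ and $\mu\in\mathcal M(E)$, and write $\|\cdot\|$ for the norm of $L^p(\mu)$. For $k\in\mathbb Z$ let $X_k$ be the closure of $(x+i)^k\mathcal R$ in $L^p(\mu)$, so that $X_{k+1}\subset X_k$. We define
$$
\operatorname{ind}\mu=\sup\{k\in\mathbb Z:\ X_{k+1}=L^p(\mu)\}\in\mathbb Z\cup\{\pm\infty\}. \tag{2.1}
$$
The dependence on $p$ is suppressed. A measure with finite or empty support has index $+\infty$.

Multiplication by $(x+i)^k$ maps $L^p(|x+i|^{kp}\mu)$ isometrically onto $L^p(\mu)$, so
$$
\operatorname{ind}\bigl(|x+i|^{kp}\mu\bigr)=\operatorname{ind}\mu-k. \tag{2.2}
$$
Multiplication by a bounded function with bounded reciprocal preserves density. Hence the index is unchanged when $\mu$ is multiplied by a positive function of this kind. For the same reason $x+i$ may be replaced in (2.1) and (2.2) by $x-z$, for any non-real $z$. Note also that
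$$
(t_a+i)^k\mathcal R=(x-a-i)^k\mathcal R,\qquad a\ne\infty, \tag{2.3}
$$
since $x-a$ is invertible in $\mathcal R$.

**Lemma 2.1.** *Let $z\in\mathbb C\setminus\mathbb R$. The following statements are equivalent:*

(i) $\operatorname{ind}\mu\ge0$;

(ii) *the functional $f\mapsto f(z)$ on $\mathcal R$ is unbounded with respect to $\|\cdot\|$;*

(iii) $X_1=X_0$.

*Proof.* A non-zero functional is unbounded if and only if its kernel is dense. So (ii) says that the closure of $(x-z)\mathcal R$ is $X_0$. This follows from (i), which says that this closure is $L^p(\mu)$.

Assume (ii). Multiplication by $(x-z)^{-1}$ is bounded and maps $(x-z)\mathcal R$ onto $\mathcal R$, so it leaves $X_0$ invariant. By complex conjugation the same holds for $(x-\bar z)^{-1}$. Since $1\in X_0$, the Stone–Weierstrass theorem shows that $X_0$ contains all continuous functions on $\mathbb R\cup\{\infty\}$. Hence $X_0=L^p(\mu)$, and (i) follows.

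Finally, (iii) is (ii) for $z=-i$. ∎

**Lemma 2.2.** *For $k\in\mathbb Z$ we have $\dim L^p(\mu)/X_k=\max(0,\,k-1-\operatorname{ind}\mu)$.*

*Proof.* The codimension of $X_{k+1}$ in $X_k$ is at most one. By (2.2) and lemma 2.1, applied to $|x+i|^{kp}\mu$, it is one precisely when $k>\operatorname{ind}\mu$. Moreover, $X_k=L^p(\mu)$ for $k\le\operatorname{ind}\mu+1$. This gives the formula, also when the index is $\pm\infty$. ∎

**Lemma 2.3.** *If $\operatorname{ind}\mu<0$, then for every compact set $\Gamma\subset\Omega$ there is a constant $C_\Gamma$ such that*
$$
\max_{\Gamma}|f|\le C_\Gamma\|f\| \tag{2.4}
$$
*for all $f\in\mathcal R$.*

*Proof.* By lemma 2.1 and the Hahn–Banach theorem there is $g\in L^{p'}(\mu)$, where $1/p+1/p'=1$, with $f(i)=\int fg\,d\mu$ for $f\in\mathcal R$. Put
$$
F(z)=\int\frac{x-i}{x-z}\,g(x)\,d\mu(x),\qquad \operatorname{Im}z>0.
$$
Then $F(i)=1$ and $|F(z)|\le C/\operatorname{Im}z$.

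For $f\in\mathcal R$ the function $x\mapsto(x-i)(f(x)-f(z))/(x-z)$ belongs to $\mathcal R$ and vanishes at $i$. Integrating it against $g\,d\mu$ gives
$$
|f(z)F(z)|=\Bigl|\int f(x)\,\frac{x-i}{x-z}\,g(x)\,d\mu(x)\Bigr|
\le\|g\|_{p'}\Bigl(1+\frac{|z-i|}{\operatorname{Im}z}\Bigr)\|f\|. \tag{2.5}
$$

For $0<y\le\frac12$ the function $F$ is bounded and analytic on $\operatorname{Im}z\ge y$. Hence
$$
0=\log|F(i)|\le\frac1\pi\int_{\mathbb R}\frac{(1-y)\log|F(x+iy)|}{x^2+(1-y)^2}\,dx .
$$
Together with $|F(x+iy)|\le C/y$ this yields
$$
\int_{\mathbb R}\frac{\log^-|F(x+iy)|}{1+x^2}\,dx\le C'\Bigl(1+\log\frac1y\Bigr).
$$
In the open upper half-plane $\log|F|$ is locally integrable, because $F\not\equiv0$. So $\log^-|F|$ is integrable with respect to area on every bounded subset of the upper half-plane.

Apply (2.5) to $f$ and to $\overline{f(\bar z)}$. We obtain a locally integrable function on $\mathbb C$ which majorises $\log|f|$ almost everywhere, for every $f\in\mathcal R$ with $\|f\|\le1$. The mean value inequality for $\log|f|$ on discs contained in $\Omega$ now gives (2.4). ∎

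## 3. Additivity of the index and density of rational functions

In this section we prove the main theorem. We first show that the index can be computed from any subspace of $\mathcal R$ in a certain class. Then we choose such a subspace on which the poles hardly interact.

A linear functional $\lambda$ on $\mathcal R$ is called *analytic* if $|\lambda(f)|\le C\max_\Gamma|f|$ for some compact set $\Gamma\subset\Omega$. A subspace $W\subset\mathcal R$ is called *regular* if it is the common kernel of finitely many analytic functionals, and the estimates (2.4) hold on $W$ for every compact $\Gamma\subset\Omega$.

For example, by (2.2) and lemma 2.3,
$$
(x-z)^k\mathcal R\ \text{ is regular if }\ z\notin\mathbb R,\ k\ge0,\ k>\operatorname{ind}\mu. \tag{3.1}
$$

**Lemma 3.1.** *A regular subspace exists if and only if $\operatorname{ind}\mu<\infty$. For every regular subspace $W$, with closure $\overline W$ in $L^p(\mu)$,*
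$$
\operatorname{ind}\mu+1=\dim\mathcal R/W-\dim L^p(\mu)/\overline W. \tag{3.2}
$$

*Proof.* Denote the right hand side of (3.2) by $j(W)\in\mathbb Z\cup\{-\infty\}$.

Let $W$ be regular and let $V$ be the common kernel of finitely many analytic functionals. These functionals are bounded on $W$. Hence the codimension of $\overline{W\cap V}$ in $\overline W$ equals that of $W\cap V$ in $W$, and $j(W\cap V)=j(W)$. In particular, $j$ has the same value for all regular subspaces.

If $\operatorname{ind}\mu<\infty$, then $W=(x+i)^k\mathcal R$ is regular for large $k$. Lemma 2.2 gives $j(W)=k-(k-1-\operatorname{ind}\mu)$, which proves (3.2).

Conversely, let $W$ be regular. Put $V=(x+i)^k\mathcal R$ with $k\geq 0$, and $W'=W\cap V$. Then
$$
\dim X_k/\overline{W'}\le\dim V/W'=\dim\mathcal R/W'-k.
$$
It follows that $\dim L^p(\mu)/X_k\ge k-j(W')=k-j(W)$. This is positive for large $k$, so $\operatorname{ind}\mu<\infty$. ∎

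Now choose a partition of $\mathbb R\setminus E$ into Borel sets $U_*$ and $U_a$, $a\in E$, such that each $t_a$ is bounded outside $U_a$. Thus $U_a$ contains a punctured neighbourhood of $a$. The set $U_*$, which may be empty, stays away from the poles. We use the following notation:

- $\sigma_a$ is the image under $t_a$ of the restriction of $\mu$ to $U_a$;
- $\mu_*$ is the restriction of $\mu$ to $U_*$;
- $n_*=\dim L^p(\mu_*)$ is the number of points, possibly infinite, in the support of $\mu_*$.

Fix $r\ge1$ such that, for each $a$, we have $|t_a+i|\le r$ on $(\mathbb R\setminus E)\setminus U_a$ and at the poles different from $a$. Then $\Gamma_a=\{z:|t_a(z)+i|=2r\}$ is a compact subset of $\Omega$. The maximum principle gives
$$
\max_{|t+i|\le r}|Q(t)|\le2^{-n}\max_{|t+i|=2r}|Q(t)|,\qquad Q\in(t+i)^n\mathcal P. \tag{3.3}
$$

Every $f\in\mathcal R$ has a unique partial fraction decomposition
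$$
f=c(f)+\sum_{a\in E}f_a(t_a),\qquad f_a\in\mathcal P,\quad f_a(0)=0. \tag{3.4}
$$
As a function of $t=t_a$, the difference $f-f_a(t)$ is analytic for $|t+i|>r$, including $t=\infty$. Therefore
$$
f_a(t)=\frac1{2\pi i}\oint_{|s+i|=\rho}f\bigl(t_a^{-1}(s)\bigr)\Bigl(\frac1{s-t}-\frac1s\Bigr)ds,
\qquad\rho\ge2r,\quad|t+i|<\rho. \tag{3.5}
$$
So the values of $f_a$ and of its derivatives are analytic functionals of $f$. By (3.4) the same holds for $c(f)$.

**Theorem 3.2.** *For every $\mu\in\mathcal M(E)$, every $1\le p<\infty$ and every partition as above,*
$$
\operatorname{ind}\mu=\sum_{a\in E}\operatorname{ind}\sigma_a-n_*. \tag{3.6}
$$
*The right hand side is read as $+\infty$ whenever one of the $\operatorname{ind}\sigma_a$ equals $+\infty$, whatever the other terms are.*

*Proof.* We first show that $\operatorname{ind}\mu<\infty$ implies $\operatorname{ind}\sigma_a<\infty$ for every $a$.

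By (2.3) and (3.1) the subspace $(t_a+i)^k\mathcal R$ is regular for some $k\ge0$. Let $n\ge k$, $Q\in(t+i)^n\mathcal P$ and $f=Q(t_a)$. By (3.3) we have, outside $U_a$,
$$
|f|\le2^{-n}\max_{\Gamma_a}|f|\le C2^{-n}\|f\|,
$$
with $C$ independent of $n$ and $Q$. Hence $\|f\|\le\|Q\|_{L^p(\sigma_a)}+C'2^{-n}\|f\|$. For large $n$ this gives $\|f\|\le2\|Q\|_{L^p(\sigma_a)}$.

Now $Q(i)$ is the value of $f$ at a fixed point of $\Omega$. So $Q\mapsto Q(i)$ is bounded on $(t+i)^n\mathcal P$ in the norm of $L^p(\sigma_a)$. Lemma 2.1 and (2.2) give $\operatorname{ind}\sigma_a<n$. This proves (3.6) when one of the $\operatorname{ind}\sigma_a$ is $+\infty$.

Next assume that $\operatorname{ind}\sigma_a<\infty$ for all $a$, and fix $k\ge1$ larger than all these indices. Then $(t+i)^k\mathcal P$ is regular for each $\sigma_a$. By (3.3) we have, for $n\ge k$,
$$
|Q(t_a(x))|\le C2^{-n}\|Q\|_{L^p(\sigma_a)},\qquad Q\in(t+i)^n\mathcal P,\quad x\in(\mathbb R\setminus E)\setminus U_a, \tag{3.7}
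$$
with $C$ independent of $n$.

The partition identifies $L^p(\mu)$ with the direct sum of $L^p(\mu_*)$ and the spaces $L^p(\sigma_a)$. Let $Y\subset L^p(\mu)$ be the direct sum of the closures of $(t+i)^n\mathcal P$ in the spaces $L^p(\sigma_a)$. By lemma 2.2,
$$
\dim L^p(\mu)/Y=n_*+\sum_{a\in E}(n-1-\operatorname{ind}\sigma_a). \tag{3.8}
$$

The elements $y=(Q_a)_{a\in E}$ with $Q_a\in(t+i)^n\mathcal P$ are dense in $Y$, and by regularity $y$ determines the polynomials $Q_a$. Such a $y$ is the function equal to $Q_a(t_a)$ on $U_a$ and to zero on $U_*$. Define
$$
Ty=\sum_{a\in E}Q_a(t_a)\in\mathcal R .
$$
Then $Ty-y$ is the sum over $a$ of $Q_a(t_a)$ times the indicator function of the complement of $U_a$. By (3.7) we can fix $n$ so large that
$$
\|Ty-y\|\le\tfrac12\|y\|. \tag{3.9}
$$

Extend $T$ to $Y$ by continuity. The operators $y\mapsto y+s(Ty-y)$, $0\le s\le1$, are all bounded below. The index of a semi-Fredholm operator, finite or infinite, is locally constant, cf. Kato [16, Ch. IV, §5]. Hence $TY$ has the same codimension in $L^p(\mu)$ as $Y$. Moreover, $TY$ is the closure of
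$$
W=\Bigl\{\sum_{a\in E}Q_a(t_a):\ Q_a\in(t+i)^n\mathcal P\Bigr\}.
$$

It remains to check that $W$ is regular and to find its codimension in $\mathcal R$. By (3.9) we have $\|Q_a\|_{L^p(\sigma_a)}\le2\|Ty\|$. So the estimates (2.4) for the measures $\sigma_a$ imply (2.4) on $W$. In terms of (3.4), a function $f\in\mathcal R$ belongs to $W$ if and only if
$$
f_a^{(j)}(-i)=0\quad(a\in E,\ 1\le j<n),\qquad c(f)+\sum_{a\in E}f_a(-i)=0 .
$$
These are $N(n-1)+1$ linearly independent analytic functionals. Thus $W$ is regular, and lemma 3.1 and (3.8) give
$$
\operatorname{ind}\mu+1=N(n-1)+1-n_*-\sum_{a\in E}(n-1-\operatorname{ind}\sigma_a).
$$
This is (3.6). ∎

*Remark.* For $N=1$ the theorem describes the effect of a compactly supported perturbation on polynomial approximation, and for $p=2$ this case is known. The effect of finitely many atoms was studied by Berg and Durán [4]. Yuditskii [23] proved that infinite index is stable even under perturbations with an exponential moment, see also Borichev and Sodin [8]. What is new is the case $N\ge2$.

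**Corollary 3.3.** (i) *$\mathcal R$ is dense in $L^p(\mu)$ if and only if the right hand side of (3.6) is at least $-1$. Otherwise its closure has codimension $n_*-1-\sum_a\operatorname{ind}\sigma_a$.*

(ii) *If $\operatorname{ind}\sigma_a=\infty$, then $\operatorname{ind}\mu^{(a)}=\infty$. If $N\ge2$ and $\operatorname{ind}\sigma_b<\infty$ for all $b\in E$, then $\operatorname{ind}\mu^{(a)}=-\infty$ for all $a\in E$.*

(iii) *Suppose that the support of $\mu$ has an accumulation point in $\mathbb R\setminus E$. Then $\mathcal R$ is dense in $L^p(\mu)$ if and only if, for some $a\in E$, the polynomials in $t_a$ alone are dense in $L^p(\mu)$.*

*Proof.* Part (i) follows from theorem 3.2 and lemma 2.2 with $k=0$.

For (ii) apply theorem 3.2 with the single pole $\infty$ to $\mu^{(a)}$, using the partition of $\mathbb R$ into $t_a(U_a)$ and its bounded complement. This gives $\operatorname{ind}\mu^{(a)}=\operatorname{ind}\sigma_a-m$, with the convention of the theorem, where $m$ is the number of points in the support of $\mu^{(a)}-\sigma_a$. If $\operatorname{ind}\sigma_b<\infty$ for some $b\ne a$, then $\sigma_b$ has infinite support, so $m=\infty$.

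For (iii) choose the partition so that $U_*$ contains a neighbourhood of the accumulation point. Then $n_*=\infty$. If $\mathcal R$ is dense, (i) forces $\operatorname{ind}\sigma_a=\infty$ for some $a$. By (ii) the polynomials are then dense in $L^p(\mu^{(a)})$. The converse is trivial. ∎

## 4. Determinacy of the rational Hamburger problem

From now on $p=2$. In this section we translate theorem 3.2 into a criterion for determinacy.

Let $H$ be the closure of $\mathcal R$ in $L^2(\mu)$, and let $A$ be the symmetric operator in $H$ given by multiplication by $x$ on the domain $\mathcal R$. The following lemma is the usual operator form of Riesz's theorem, cf. [1] and [21] for polynomials. It shows that (2.1) extends the index (1.2).

**Lemma 4.1.** (i) *Let $B$ be a self-adjoint extension of $A$ in $H$, and let $\nu$ be its spectral measure for the vector $1$. Then $\nu$ is a solution and $\mathcal R$ is dense in $L^2(\nu)$. The identity on $\mathcal R$ extends to a unitary map $L^2(\nu)\to H$ which carries multiplication by $x$ into $B$.*

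(ii) *$\mu$ is determinate if and only if $\operatorname{ind}\mu\ge0$.*

*Proof.* For a finite pole $a$ the range of $B-a$ contains $\mathcal R$. So $a$ is not an eigenvalue of $B$, and $\nu(\{a\})=0$. From $B^n1=x^n$ and $(B-a)^nt_a^n=1$ we get $f(B)1=f$ for all $f\in\mathcal R$. Hence $\mathcal R\subset L^2(\nu)$ and $\int f\,d\nu=\langle f,1\rangle=\int f\,d\mu$. The isometry $g\mapsto g(B)1$ of $L^2(\nu)$ into $H$ is the identity on $\mathcal R$, so it is onto. This proves (i).

Let $\operatorname{ind}\mu\ge0$ and $z\notin\mathbb R$. Choose $f_n\in\mathcal R$ with $\|1-(x-z)f_n\|\to0$. These norms are the same for every solution $\nu$. Therefore
$$
\int\frac{d\nu(x)}{x-z}=\lim_{n\to\infty}\int f_n\,d\nu=\lim_{n\to\infty}\int f_n\,d\mu .
$$
So all solutions have the same Stieltjes transform, and they coincide.

If $\operatorname{ind}\mu<0$, then $A$ has deficiency indices $(1,1)$ by lemma 2.1. By (i) an extension $B$ can be recovered from $\nu$, so different self-adjoint extensions give different solutions. ∎

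**Theorem 4.2.** *Let $N\ge2$. A measure $\mu\in\mathcal M(E)$ is determinate if and only if one of the following two mutually exclusive conditions holds:*

(a) *at least one of the local problems is determinate;*

(b) *$n_*$ and all the numbers $\operatorname{ind}\sigma_a$ are finite, and $\sum_{a\in E}\operatorname{ind}\sigma_a\ge n_*$.*

*In case (b) the support of $\mu$ has no accumulation point outside $E$. The measure $\mu$ is N-extremal if and only if $n_*$ and all $\operatorname{ind}\sigma_a$ are finite and $\sum_a\operatorname{ind}\sigma_a=n_*-1$.*

*Proof.* By corollary 3.3(ii) and lemma 4.1, condition (a) holds if and only if $\operatorname{ind}\sigma_a=\infty$ for some $a$. So (a) and (b) are the two ways in which the right hand side of (3.6) can be non-negative. The first statement now follows from lemma 4.1.

In case (b) the index of $\mu$ is finite. By (3.6) the number $n_*$ is then finite for every partition, which excludes accumulation points outside $E$. Finally, $\mu$ is N-extremal precisely when $\operatorname{ind}\mu=-1$. ∎

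*Remark.* Theorem 3.2 for $N=1$ shows that a measure of finite index has an infinite discrete support. It also shows that adding a new atom lowers the index by one, and removing an atom raises it by one. So the measures $\sigma_a$ in (b) are the N-extremal measures of ordinary Hamburger problems, up to finitely many atoms, cf. [4].

Thus $N$ arbitrary N-extremal measures, carried by the sets $t_a(U_a)$, combine to a measure $\mu$ of index $-N$. After removal of $N-1$ atoms it is N-extremal. After removal of any finite number $m\geq N$ of atoms it is determinate, while all its local problems remain indeterminate. It does not matter near which poles the atoms are removed.

## 5. Hankel determinants and growth at the poles

The indices of the $\sigma_a$ are computed from a solution. In this section we work with the moments instead.

Put $\mathcal P_\infty=\mathcal P$, and for a finite pole $a$ let $\mathcal P_a$ be the span of $t_a,t_a^2,\ldots$. Then $\mathcal R$ is the algebraic direct sum of the spaces $\mathcal P_a$. Let $H_a$ be the closure of $\mathcal P_a$ in $H$. On the external orthogonal sum of these spaces we define
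$$
S:\bigoplus_{a\in E}H_a\to H,\qquad S(g_a)_{a\in E}=\sum_{a\in E}g_a .
$$
For Laurent polynomials the relative position of $H_0$ and $H_\infty$ is a Hankel analogue of that of the past and the future of a stationary process, cf. Helson and Sarason [13].

**Proposition 5.1.** *Suppose that all local problems are indeterminate. Then $S^*S-I$ is of trace class. The measure $\mu$ is indeterminate if and only if $S$ is injective, and in that case $S$ is an isomorphism onto $H$.*

*Proof.* Let $R_a:H_a\to L^2(\mu)$ be multiplication by the indicator function of the complement of $U_a$. The elements $Q(t_a)\in\mathcal P_a$ with $Q\in(t+i)^n\mathcal P$ have a closure of codimension at most $n$ in $H_a$. On this closure $R_a$ has norm at most $C2^{-n}$, by (3.3) and lemma 2.3 for $\mu^{(a)}$. So the singular values of $R_a$ decrease exponentially.

For $f\in H_a$ and $g\in H_b$ with $a\ne b$ we have
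$$
\langle f,g\rangle=\langle R_af,g\rangle+\langle\mathbf 1_{U_a}f,R_bg\rangle .
$$
Hence the off-diagonal blocks of $S^*S$ are of trace class. The diagonal blocks are identity operators, which proves the first statement.

If $S$ is injective, then it is bounded below, because $S^*S-I$ is compact. Evaluation at $i$ is bounded on each $\mathcal P_a$, and therefore on $\mathcal R$. So $\mu$ is indeterminate by lemmas 2.1 and 4.1.

Conversely, let $\mu$ be indeterminate and write $f=\sum_ag_a$ with $g_a\in\mathcal P_a$. By (3.4), (3.5) and lemma 2.3 we have $|g_a|\le C\|f\|$ outside $U_a$. On $U_a$ we use $g_a=f-\sum_{b\ne a}g_b$. Together these give $\|g_a\|\le C'\|f\|$. So $S$ is bounded below, and its range is dense. ∎

### 5.1. A criterion in terms of the moments

Let $G_{\infty,n}$ be the Gram determinant of $1,x,\ldots,x^n$. For a finite pole $a$ let $G_{a,n}$ be the Gram determinant of $t_a,\ldots,t_a^n$. Let $G_n$ be the Gram determinant of all these functions together. These numbers depend only on the moments.

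**Theorem 5.2.** *If all local problems are indeterminate, then the limit*
$$
\Delta=\lim_{n\to\infty}\frac{G_n}{\prod_{a\in E}G_{a,n}}
$$
*exists. The rational moment problem is indeterminate if and only if all local problems are indeterminate and $\Delta>0$.*

*In particular, put $D_n^{(m)}=\det(s_{m+j+k})_{j,k=0}^{n-1}$. A solvable strong Hamburger problem (1.1) is indeterminate if and only if $(s_n)_{n\ge0}$ and $(s_{-n})_{n\ge0}$ are both indeterminate and*
$$
\lim_{n\to\infty}\frac{D^{(-2n)}_{2n+1}}{D_n^{(-2n)}\,D_{n+1}^{(0)}}>0. \tag{5.1}
$$

*Proof.* The quotient $G_n/\prod_aG_{a,n}$ is the determinant of the compression of $S^*S$ to the orthogonal sum of the $N$ finite-dimensional spans. These subspaces increase and have dense union. Since $S^*S-I$ is of trace class, the quotient tends to the Fredholm determinant of $S^*S$. This determinant is non-zero if and only if $S^*S$ is injective, cf. Simon [22, Ch. 3].

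If $\mu$ is indeterminate, then so are all local problems, since each $t_a$ is injective. The theorem now follows from proposition 5.1. ∎

### 5.2. The reproducing kernel

Let $\mu$ be indeterminate. By lemma 2.3 there is, for each $w\in\Omega$, a vector $e_w\in H$ with $f(w)=\langle f,e_w\rangle$ for $f\in\mathcal R$. The kernel $K(z,w)=\langle e_w,e_z\rangle$ is analytic in $z$, and
$$
K(z):=K(z,z)=\sup\{|f(z)|^2:\ f\in\mathcal R,\ \|f\|\le1\}.
$$
For $y\in\mathbb R\setminus E$ put
$$
\mathcal D_y(z)=(z-y)K(z,y).
$$
This is the analogue of the entry $D$ of the Nevanlinna matrix, to which it reduces for $E=\{\infty\}$ and $y=0$.

For the local problem at $a$ the function corresponding to $K(z)$ is $K_a(t)=\sum_n|p_n(t)|^2$, where the $p_n$ are the orthonormal polynomials of $\mu^{(a)}$. The order and type of $K_a^{1/2}$ are the order and type of the local problem, cf. Berg and Pedersen [5].

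**Theorem 5.3.** *Let $\mu$ be indeterminate and $a\in E$.*

(i) *There is a constant $C$ such that, in a punctured complex neighbourhood of $a$,*
$$
K_a(t_a(z))\le K(z)\le C\,K_a(t_a(z)).
$$

(ii) *Let $y\in\mathbb R\setminus E$. Put $M(\rho)=\max_{|t_a(z)|=\rho}|\mathcal D_y(z)|$ and $m(\rho)=\max_{|t|=\rho}K_a(t)^{1/2}$. There is a constant $C$ such that, for large $\rho$,*
$$
C^{-1}\rho^{-2}\,m(\rho-1)\le M(\rho)\le C\rho\,m(\rho).
$$
*So $\mathcal D_y$ has at $a$ the same order as the local problem and, if this order is positive, the same type.*

*Proof.* The first inequality in (i) holds because $\mathcal R$ contains the polynomials in $t_a$. Since $S$ is an isomorphism, we have $K(z)\le C\sum_bK_b(t_b(z))$ on $\Omega$. Near $a$ the terms with $b\ne a$ are bounded, and $K_a\ge1/\|1\|^2$. This proves (i).

For (ii) we first show that, for non-real $z$,
$$
c\,\frac{|\operatorname{Im}z|}{1+|z|}\,K(z)^{1/2}\le|\mathcal D_y(z)|\le C(1+|z|)K(z)^{1/2}, \tag{5.2}
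$$
with $c>0$. The upper bound is the Cauchy–Schwarz inequality, and it holds on all of $\Omega$.

For the lower bound note that $A^*e_w=\bar we_w$. Since $y$ is real, the restriction of $A^*$ to $\mathcal R+\mathbb Ce_y$ is symmetric. As $A$ has deficiency indices $(1,1)$, this restriction has a self-adjoint extension $B$, and $Be_y=ye_y$. The non-zero vector
$$
g=(B+i)(B-\bar z)^{-1}e_i=e_i+(\bar z+i)(B-\bar z)^{-1}e_i
$$
satisfies $A^*g=\bar zg$, so it is a multiple of $e_z$. Therefore
$$
\frac{|K(z,y)|}{K(z)^{1/2}}=\frac{|\langle g,e_y\rangle|}{\|g\|}
=\frac{|y+i|\,|K(i,y)|}{|z-y|\,\|g\|}.
$$
If $K(i,y)$ were zero, then $K(\cdot,y)$ would vanish identically, which contradicts $K(y,y)>0$. Since $\|g\|\le(1+|z-i|/|\operatorname{Im}z|)\|e_i\|$, the lower bound in (5.2) follows.

The upper bound in (ii) is now immediate from (i). For the lower bound, observe that $K_a(t)$ increases with $|\operatorname{Im}t|$ on vertical lines, because the $p_n$ have real zeros. So there is a point $t$ with $|t|=\rho$, $|\operatorname{Im}t|\ge1$ and $K_a(t)^{1/2}\ge m(\rho-1)$. At $z=t_a^{-1}(t)$ we have $|\operatorname{Im}z|/(1+|z|)\ge c'\rho^{-2}$. Now apply (5.2) and (i). ∎

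*Remark.* The growth can be prescribed independently at the different poles. Given $N$ indeterminate Hamburger problems, choose N-extremal solutions $\nu_a$ whose supports avoid the points $t_a(b)$, $b\ne a$. This is possible since the N-extremal solutions of one problem have discrete and pairwise disjoint supports, cf. [1].

Let $\mu$ be the sum of the pull-backs of the $\nu_a$ under $t_a$ and of Lebesgue measure on a compact interval in $\mathbb R\setminus E$. By lemma 2.3 the norms of $L^2(\mu^{(a)})$ and $L^2(\nu_a)$ are equivalent on $\mathcal P$. So all local problems are indeterminate, and $\mu$ is indeterminate by theorem 4.2. By theorem 5.3(i) its kernel is comparable near $a$ to the kernel of $\nu_a$.

## 6. The strong Stieltjes moment problem

In this section $E=\{0,\infty\}$ and $\mu$ is carried by $(0,\infty)$. We call $\mu$ *Stieltjes determinate* if it is the only solution of (1.1) on $(0,\infty)$.

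We take $U_\infty=\{|x|\ge1\}$, $U_0=\{0<|x|<1\}$ and $U_*=\emptyset$, so that $\sigma_0$ and $\sigma_\infty$ are carried by $[1,\infty)$. For a measure $\sigma$ on $[1,\infty)$ with finite moments we define
$$
d(\sigma)=\sup\{k\in\mathbb Z:\ \operatorname{ind}(t^k\sigma)\ge0\}.
$$
Up to a shift by $2$ and the extension to negative values, this is the density index of Berg and Thill [6].

The measures $t^k\sigma$ increase with $k$. So by lemma 2.1 the condition $\operatorname{ind}(t^k\sigma)\ge0$ holds precisely for $k\le d(\sigma)$. Since $t^2$ and $1+t^2$ are comparable on $[1,\infty)$, formula (2.2) gives
$$
\operatorname{ind}(t^j\sigma)=\Bigl\lfloor\frac{d(\sigma)-j}2\Bigr\rfloor .
$$
Write $d_0=d(\sigma_0)$ and $d_\infty=d(\sigma_\infty)$. Then theorem 3.2 yields
$$
\operatorname{ind}\bigl(x^j(1+x)^l\mu\bigr)=\Bigl\lfloor\frac{d_\infty-j-l}2\Bigr\rfloor+\Bigl\lfloor\frac{d_0+j}2\Bigr\rfloor,\qquad j,l\in\mathbb Z. \tag{6.1}
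$$
As before, a sum with a term $+\infty$ is read as $+\infty$.

**Theorem 6.1.** *The following statements are equivalent:*

(i) *$\mu$ is Stieltjes determinate;*

(ii) $d_0+d_\infty\ge0$;

(iii) *at least one of the strong Hamburger problems with moments $(s_n)_{n\in\mathbb Z}$ and $(s_{n+1})_{n\in\mathbb Z}$ is determinate.*

*Moreover, $\mu$ is Stieltjes determinate and indeterminate on the whole line if and only if $d_0=-d_\infty$ is an odd integer.*

*Proof.* If $d_0$ or $d_\infty$ is $+\infty$, then $\mu$ is determinate by (6.1), and all three statements hold. So assume $d_0,d_\infty<\infty$.

Suppose (ii). Then $d_0$ and $d_\infty$ are finite. Choose $j\in\{0,1\}$ with $d_\infty-j$ even. By (6.1),
$$
\operatorname{ind}(x^j\mu)=\lfloor(d_0+d_\infty)/2\rfloor\ge0,
$$
which gives (iii).

If $\nu$ is a solution on $(0,\infty)$, then $x^j\nu$ is a positive measure with the moments of $x^j\mu$. So (iii) implies (i).

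Suppose (i). We use the Friedrichs extension, as is customary for the ordinary Stieltjes problem, cf. [21]. The operator $A$ is non-negative. By lemma 4.1(i) its Friedrichs extension gives a solution on $(0,\infty)$, which must be $\mu$. So this extension is multiplication by $x$ in $L^2(\mu)$. Since $\mathcal R$ is a form core for the Friedrichs extension, $\mathcal R$ is dense in $L^2((1+x)\mu)$.

The measure $x\mu$ is Stieltjes determinate as well, so the same argument applies to it. Hence (6.1) is at least $-1$ for $l=1$ and $j=0,1$. In particular $d_0$ and $d_\infty$ are finite. Add the two inequalities and use $\lfloor m/2\rfloor+\lfloor(m+1)/2\rfloor=m$. This gives $(d_\infty-2)+d_0\ge-2$, which is (ii).

The last statement follows by comparing (ii) with the condition $\lfloor d_0/2\rfloor+\lfloor d_\infty/2\rfloor<0$. ∎

By (iii), theorem 5.2 also decides Stieltjes determinacy in terms of the moments.

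**Corollary 6.2.** *The ordinary Stieltjes problems for $(s_n)_{n\ge0}$ and $(s_{-n})_{n\ge0}$ are both indeterminate if and only if $d_0<\infty$ and $d_\infty<\infty$.*

*If the support of $\mu$ has an accumulation point in $(0,\infty)$, then the strong Stieltjes problem is indeterminate if and only if both ordinary Stieltjes problems are indeterminate.*

*Proof.* If $d_a=\infty$, then $\mu^{(a)}$ is determinate by corollary 3.3(ii), and so is $\mu$.

If $d_0,d_\infty<\infty$, then both measures $\mu^{(a)}$ have index $-\infty$. So the polynomials are not dense in $L^2(\mu^{(a)})$. By lemma 4.1(i) for $E=\{\infty\}$, the Friedrichs extension gives a solution on $[0,\infty)$ different from $\mu^{(a)}$. This proves the first statement.

Suppose in addition that the support has an accumulation point in $(0,\infty)$. Theorem 3.2, for a partition with $n_*=\infty$, shows that $\operatorname{ind}\mu$ is not finite. So $d_0+d_\infty=-\infty$ by (6.1), and theorem 6.1 applies. ∎

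*Remark.* For such measures, and in particular for all absolutely continuous ones, every test for indeterminacy of the ordinary Stieltjes problem carries over. It has to be applied once at $\infty$ and once at $0$, and different tests may be used at the two points. This covers, for instance, Pedersen's refinement [19] of Krein's test.

In terms of continued fractions, cf. [15], the corollary says that the positive T-fraction of such a measure converges if and only if one of its two Stieltjes fractions converges.

## 7. Measures on a $q$-lattice

In this section we compute the indices for an explicit family, in which the exceptional cases of theorems 4.2 and 6.1 occur.

Let $0<q<1$ and $(w;q)_k=\prod_{j=0}^{k-1}(1-wq^j)$. We need Euler's identity, cf. Gasper and Rahman [12, §1.3],
$$
(w;q)_\infty=\sum_{k=0}^\infty\frac{(-1)^kq^{k(k-1)/2}}{(q;q)_k}\,w^k. \tag{7.1}
$$
For $\alpha\in\mathbb R$ put
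$$
\tau_\alpha=\sum_{k\ge0}q^{k^2+\alpha k}\,\delta_{q^{-k}}.
$$
The next lemma is closely related to known results for the Al-Salam–Carlitz measures, cf. Berg and Valent [7]. We give a direct proof, which includes the boundary case.

**Lemma 7.1.** *The polynomials are dense in $L^2(\tau_\alpha)$ if and only if $\alpha\ge-1$. Consequently $d(\tau_\alpha)=\lfloor\alpha\rfloor-1$.*

*Proof.* The elements of $L^2(\tau_\alpha)$ orthogonal to the polynomials correspond to the entire functions $b(w)=\sum_kb_kw^k$ with
$$
\sum_{k\ge0}|b_k|^2q^{-k^2-\alpha k}<\infty,\qquad b(q^{-n})=0\quad(n\ge0). \tag{7.2}
$$
For $\alpha<-1$ the function (7.1) satisfies (7.2), so the polynomials are not dense.

Let $\alpha\ge-1$ and assume (7.2). Then $b_k=o(q^{k(k-1)/2})$. By (7.1),
$$
\max_{|w|=\rho}|b(w)|=o\bigl((-\rho;q)_\infty\bigr),\qquad\rho\to\infty .
$$
On the circles $|w|=\rho=q^{-n-1/2}$ we have
$$
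\frac{|(w;q)_\infty|}{(-\rho;q)_\infty}\ge\prod_{j\ge0}\frac{|1-\rho q^j|}{1+\rho q^j}
\ge\Bigl(\frac{(q^{1/2};q)_\infty}{(-q^{1/2};q)_\infty}\Bigr)^2 .
$$
So the entire function $b(w)/(w;q)_\infty$ tends to zero on these circles, and hence $b=0$.

Finally, $\operatorname{ind}(t^k\tau_\alpha)\ge0$ means that the polynomials are dense for the measure $t^{k+2}\tau_\alpha=\tau_{\alpha-k-2}$. This holds if and only if $k\le\alpha-1$. ∎

**Theorem 7.2.** *For $\alpha,\beta\in\mathbb R$ let*
$$
\mu_{\alpha,\beta}=\sum_{k\ge0}q^{k^2+\alpha k}\,\delta_{q^{-k}}+\sum_{k\ge1}q^{k^2+\beta k}\,\delta_{q^{k}} .
$$

(i) *The ordinary Stieltjes problems for the positive and for the negative moments are indeterminate for all $\alpha$ and $\beta$.*

(ii) *The strong Stieltjes problem is determinate if and only if $\lfloor\alpha\rfloor+\lfloor\beta\rfloor\ge0$.*

(iii) *We have*
$$
\operatorname{ind}\mu_{\alpha,\beta}=\Bigl\lfloor\frac{\alpha-1}2\Bigr\rfloor+\Bigl\lfloor\frac{\beta+1}2\Bigr\rfloor ,
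$$
*and the strong Hamburger problem is determinate if and only if this number is non-negative.*

*Proof.* We have $\sigma_\infty=\tau_\alpha$. Shifting the summation index shows that $\sigma_0$ is a constant multiple of a dilation of $\tau_{\beta+2}$. Lemma 7.1 gives $d_\infty=\lfloor\alpha\rfloor-1$ and $d_0=\lfloor\beta\rfloor+1$. Now apply corollary 6.2, theorem 6.1 and (6.1). ∎

*Remark.* For $\beta=-\alpha$ we obtain the bilateral measure $\sum_{k\in\mathbb Z}q^{k^2+\alpha k}\delta_{q^{-k}}$, whose moments are theta series. It is Stieltjes determinate if and only if $\alpha$ is an integer. It is determinate on the whole line if and only if $\alpha$ is an odd integer, and for all other $\alpha$ it is N-extremal. The measure (1.3) is the case $\alpha=1$.
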